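# A direct proof of Cramér's limit theorems on large deviations

Claude

*Autonomous unpublished manuscript*

## First chapter

Let $Z_1,Z_2,\ldots$ be independent random variables with a common distribution function $V$, mean $0$ and variance $\sigma^2>0$. Write
$$
S_n=Z_1+\cdots+Z_n,\qquad F_n(x)=\mathrm{Prob}(S_n\le \sigma x\sqrt n),
$$
and let $\Phi$ be the standard normal distribution function. Dividing each $Z_j$ by $\sigma$ does not change $F_n$, so we take $\sigma=1$. The following hypothesis is in force throughout.

**Condition A.** *For some $A>0$, the function $R(h)=E\,e^{hZ_1}$ is finite on $(-A,A)$.*

Cramér's memoir of 1938 [1] has two principal results. Its fundamental theorem (Theorem 1 there, completed by Theorem 5) evaluates the ratio $(1-F_n(x))/(1-\Phi(x))$ when $x$ grows more slowly than $\sqrt n$. Its Theorem 6 expands $1-F_n(c\sqrt n)$ to all orders when $V$ has an absolutely continuous part.

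The usual proofs make an exponential change of measure and then call on a refined central limit theorem. The first result needs a bound of Berry–Esseen type, and the second needs the Edgeworth expansion. Most of the work lies in those two theorems.

We shall prove both results in full without either. The tail probability lies between two difference quotients of the function $a\mapsto E(S_n-a)_+$, and this function is an absolutely convergent Fourier integral, however irregular $V$ may be. Chapter II turns this remark into an inequality. A difference of step $1$ then gives the fundamental theorem (Chapter III), and a difference of exponentially small step gives the expansion (Chapter V). Chapter IV discusses earlier work, and Chapter VI treats continuous time.

The two proofs use only Fourier inversion for an integrable transform, the Riemann–Lebesgue lemma, and elementary properties of holomorphic functions.

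## Chapter II

Let $A_1\le\infty$ be the supremum of the $h$ for which $R(h)$ is finite. The function $R(w)$ is holomorphic for $-A<\operatorname{Re}w<A_1$, and $L=\log R$ is holomorphic near each real point $h$ of this strip. Put
$$
m=L'(h),\qquad \bar\sigma^2=L''(h),\qquad \alpha=hm-L(h). \tag{1}
$$
The first two quantities are the mean and variance of Esscher's law [2], $d\bar V(y)=e^{hy}\,dV(y)/R(h)$. In particular $\bar\sigma^2>0$, so $h\mapsto m$ is an increasing bijection of $(0,A_1)$ onto an interval $(0,C_1)$.

Esscher's law, centred at its mean, has characteristic function
$$
\varphi(t)=e^{-imt}\,\frac{R(h+it)}{R(h)}.
$$
By independence,
$$
E\,e^{(h+it)(S_n-nm)}=e^{-n\alpha}\varphi(t)^n. \tag{2}
$$
For small $t$, Taylor's formula applied to $L$ gives
$$
\varphi(t)=e^{-t^2q(t)},\qquad q(t)=\int_0^1(1-s)\,L''(h+ist)\,ds. \tag{3}
$$

We shall compare the tail probability with the integral
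$$
J_n=\frac1{2\pi}\int_{-\delta}^{\delta}\frac{\varphi(t)^n}{h+it}\,dt ,
$$
which is real, since changing $t$ to $-t$ conjugates the integrand.

**Lemma 1.** *For $0<h<A_1$, $\delta>0$ and $0<\varepsilon\le 1/h$,*
$$
\bigl|e^{n\alpha}\,\mathrm{Prob}(S_n>nm)-J_n\bigr|
\le \varepsilon\int_{|t|\le\delta}|\varphi(t)|^n\,dt+\frac1\varepsilon\int_{|t|>\delta}\frac{|\varphi(t)|^n}{t^2}\,dt. \tag{4}
$$
*The same holds with $\mathrm{Prob}(S_n\ge nm)$.*

*Proof.* Write $w=h+it$ and $y_+=\max(y,0)$. The continuous integrable function $y_+e^{-hy}$ has the integrable Fourier transform $w^{-2}$. Hence, for every real $y$,
$$
y_+=\frac1{2\pi}\int_{-\infty}^\infty\frac{e^{wy}}{w^2}\,dt .
$$
Insert this formula in the inequalities
$$
\frac{y_+-(y-\varepsilon)_+}{\varepsilon}\le \mathbf 1_{y>0}\le \mathbf 1_{y\ge0}\le\frac{(y+\varepsilon)_+-y_+}{\varepsilon},
$$
put $y=S_n-nm$, and take expectations. By (2) and Fubini's theorem, both probabilities, multiplied by $e^{n\alpha}$, lie between the two numbers
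$$
\frac1{2\pi}\int_{-\infty}^\infty\varphi(t)^n\,\frac{e^{\eta w}-1}{\eta w^2}\,dt,\qquad \eta=\pm\varepsilon .
$$
Since $\operatorname{Re}(\eta w)\le1$, we have $|e^{\eta w}-1-\eta w|\le \frac e2|\eta w|^2$ and $|e^{\eta w}-1|\le e+1$. Thus
$$
\left|\frac{e^{\eta w}-1}{\eta w^2}-\frac1w\right|\le 2\varepsilon,
\qquad
\left|\frac{e^{\eta w}-1}{\eta w^2}\right|\le\frac4{\varepsilon t^2}.
$$
Use the first bound for $|t|\le\delta$ and the second for $|t|>\delta$. Each of the two numbers then differs from $J_n$ by at most the right side of (4). ∎

## Chapter III

Under Condition A alone, $|\varphi|$ may return to $1$ infinitely often. However, none of its peaks can be much wider than the one at the origin.

**Lemma 2.** *Let $0<\delta\le1$, and let $\varphi$ be a characteristic function with $|\varphi(t)|\le e^{-t^2/4}$ for $|t|\le\delta$. Then, for every closed interval $I$ of length $\delta$,*
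$$
\int_I|\varphi(t)|^n\,dt\le\sqrt{32\pi/n}.
$$

*Proof.* Let $W$ be the difference of two independent variables with characteristic function $\varphi$, and put
$$
u(t)=1-|\varphi(t)|^2=\tfrac12E|e^{itW}-1|^2 .
$$
For $|t|\le\delta$ we have $u(t)\ge1-e^{-t^2/2}\ge t^2/4$. Let $s$ minimize $u$ on $I$. For $t\in I$,
$$
\tfrac14(t-s)^2\le u(t-s)=\tfrac12E|e^{itW}-e^{isW}|^2\le2u(t)+2u(s)\le4u(t).
$$
Therefore $|\varphi(t)|^n\le e^{-nu(t)/2}\le e^{-n(t-s)^2/32}$, and it remains to integrate. ∎

Since $L'(0)=0$ and $L''(0)=1$, the equation $m=L'(h)$ defines $h$ as a holomorphic function of $m$ near $0$, with $h=m+O(m^2)$. By (1), $d\alpha/dm=h$. We may therefore write
$$
\alpha=\tfrac12m^2-m^3\lambda(m), \tag{5}
$$
where $\lambda$ is a power series converging near $0$. This is Cramér's series, defined by equation (18) of [1].

**Theorem 1.** *Under Condition A there is an $a>0$ such that, uniformly for $n\ge1$ and $0<x\le a\sqrt n$,*
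$$
\frac{1-F_n(x)}{1-\Phi(x)}=e^{\frac{x^3}{\sqrt n}\lambda\left(\frac x{\sqrt n}\right)}\left[1+O\!\left(\frac{1+x}{\sqrt n}\right)\right],
$$
$$
\frac{F_n(-x)}{\Phi(-x)}=e^{-\frac{x^3}{\sqrt n}\lambda\left(-\frac x{\sqrt n}\right)}\left[1+O\!\left(\frac{1+x}{\sqrt n}\right)\right].
$$

*Proof.* All constants will depend only on $V$. Near $0$ we have $L''(w)=1+O(|w|)$. We can thus fix $C$ and $0<\delta<\min(1,A)$ such that, for $0<h\le\delta$ and $-\delta\le t\le\delta$, formula (3) holds and
$$
|q(t)-\tfrac12|\le C|h+it|\le\tfrac14. \tag{6}
$$
Let $a=L'(\delta)$, and choose $h\in(0,\delta]$ so that $m=x/\sqrt n$.

By (6), $\operatorname{Re}q\ge\frac14$, so Lemma 2 applies. Take $\varepsilon=1$ in (4) and cut the line at the multiples of $\delta$. This gives
$$
\bigl|e^{n\alpha}(1-F_n(x))-J_n\bigr|\le\sqrt{\frac{32\pi}n}\,\Bigl(2+2\sum_{j\ge1}\frac1{(j\delta)^2}\Bigr)=O(n^{-1/2}). \tag{7}
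$$

We now evaluate $J_n$. By (3) and (6), for $|t|\le\delta$,
$$
|\varphi(t)^n-e^{-nt^2/2}|\le nt^2\,|q(t)-\tfrac12|\,e^{-nt^2/4}\le C|h+it|\,nt^2e^{-nt^2/4}.
$$
The factor $|h+it|$ cancels the denominator in $J_n$, and so
$$
\left|\frac{\varphi(t)^n}{h+it}-\frac{e^{-nt^2/2}}{m+it}\right|
\le Cnt^2e^{-nt^2/4}+\frac{|m-h|}{mh}\,e^{-nt^2/2}.
$$
Since $m=h+O(h^2)$, the quotient $|m-h|/(mh)$ is bounded, and the right side has integral $O(n^{-1/2})$. The integral of $e^{-nt^2/2}/|m+it|$ over $|t|>\delta$ is at most $\delta^{-1}\sqrt{2\pi/n}$. Hence (7) becomes
$$
e^{n\alpha}(1-F_n(x))=M+O(n^{-1/2}),\qquad M=\frac1{2\pi}\int_{-\infty}^\infty\frac{e^{-nt^2/2}}{m+it}\,dt. \tag{8}
$$

Write $(m+it)^{-1}=\int_0^\infty e^{-(m+it)y}\,dy$, integrate first in $t$, and put $y=v\sqrt n$. We obtain
$$
M=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-xv-v^2/2}\,dv=e^{x^2/2}\,(1-\Phi(x)).
$$
The last integrand is at least $1/e$ for $v\le1/(1+x)$, so $1/M=O(1+x)$. Dividing (8) by $M$ gives
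$$
\frac{1-F_n(x)}{1-\Phi(x)}=e^{x^2/2-n\alpha}\left[1+O\!\left(\frac{1+x}{\sqrt n}\right)\right],
$$
which by (5) is the first formula.

For the second, apply the argument to the variables $-Z_j$, using the version of Lemma 1 with $\ge$ and decreasing $a$ if necessary. This replaces $\alpha(m)$ by $\alpha(-m)$, and hence $\lambda(m)$ by $-\lambda(-m)$. ∎

Theorem 1 contains Cramér's Theorem 1, in which $1<x=o(\sqrt n/\log n)$ and the remainder is $O(x\log n/\sqrt n)$. It also contains the improvement in his Theorem 5, without the extra hypothesis made there.

His corollaries follow in their improved form. If $x=O(n^{1/6})$, the exponent in the first formula is $\lambda(0)x^3/\sqrt n+O(x/\sqrt n)$, and similarly in the second. Together with $(1+x)(1-\Phi(x))=O(e^{-x^2/2})$, this gives his Theorems 2 and 3. If $x\to\infty$ with $x=o(\sqrt n)$, the exponent varies by $O(x/\sqrt n)$ between $x$ and $x+c/x$, for fixed $c>0$. Thus $(1-F_n(x+c/x))/(1-F_n(x))$ has the same limit $e^{-c}$ as the corresponding normal ratio, which is his Theorem 4.

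## Chapter IV

Coin tossing shows where this argument departs from the usual one. In that case $|\varphi|$ is periodic, so $\varphi^n$ does not decay at infinity. The classical remedy is to smooth with a kernel whose Fourier transform has compact support. Such a kernel cannot itself have compact support, and Esseen's smoothing inequality is needed to remove it afterwards. Lemma 1 smooths instead with a uniform law, which is removed by monotonicity alone. The distant peaks of $\varphi^n$ remain, but Lemma 2 bounds each of them, and the weight $t^{-2}$ makes their sum converge.

The theorems proved here are known. The removal of the logarithm under Condition A alone goes back to Feller and Petrov [3]. Their textbook proofs combine the change of measure with the Berry–Esseen theorem, whose Fourier and Stein proofs have a recent exposition by Vershynin [4]. Estimates of the form (8) were given by Talagrand and by Fan, Grama and Liu [5]. The expansion of the next chapter was extended by Bahadur and Ranga Rao [6], using Edgeworth expansions, and by Fernando and Hebbar [7], using Fourier integrals and Edgeworth expansions for smooth test functions. Höglund [8] treats small and large deviations in a single statement.

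In comparison with the textbook route, Lemmas 1 and 2 replace the smoothing inequality, the Berry–Esseen theorem and the Edgeworth theorem. There is also no approximation of a distribution function to be integrated afterwards against an exponential. Two other approaches reach weaker conclusions in the present setting. The short proof of Cerf and Petit [9] concerns only the exponential rate. The recent work of Liu, Liu and Lu by Stein's method [10] recovers finite truncations of $\lambda$, in correspondingly shorter ranges of $x$.

The ingredients used here have the following sources.

- Inversion along the vertical line through $h$ is the saddle-point method of Daniels, applied to tails by Lugannani and Rice [11]. The evaluation of $J_n$ in Chapter V is Laplace's method.
- Inverting with the kernel $w^{-2}$ and then taking differences is an old device of prime number theory [12]. Piecewise linear approximations of an indicator are also standard in Stein's method; see [4].
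- Truncation errors in the ordinary inversion formula, where $h=0$, are discussed by Bobkov [13].
- Lemma 2 is a simple form of Esseen's estimates on the set where a characteristic function has modulus near $1$ [14]. The inequality $u(t-s)\le2u(t)+2u(s)$ is classical.

The contribution of this note is only their combination, which derives both of Cramér's results from the single inequality (4).

## Chapter V

An expansion to all orders requires some regularity of $V$. We use Cramér's hypothesis.

**Condition B.** *The absolutely continuous part of $V$ is not zero.*

Fix $c\in(0,C_1)$, and let $h\in(0,A_1)$ be the solution of $m=c$. Constants may now depend on $c$ and on the order $k$ of the expansion. Formula (3) defines $q$ as a holomorphic function of the complex variable $t$ near $0$, with $q(0)=\bar\sigma^2/2>0$. Choose $\delta\in(0,h/2)$ and $\kappa>0$ such that, on a neighbourhood of the disc $|t|\le2\delta$, formula (3) holds, $q$ is holomorphic, and $\operatorname{Re}q\ge\kappa$.

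By Condition B, Esscher's law also has a nonzero absolutely continuous part. Hence $|\varphi|\le1-\beta+\beta|\varphi_1|$, where $\beta>0$ and $\varphi_1$ is the characteristic function of a density. The function $|\varphi_1|$ is continuous, is less than $1$ for $t\ne0$, and tends to $0$ at infinity by the Riemann–Lebesgue lemma. There is therefore a $\theta\in(0,1)$ such that
$$
|\varphi(t)|\le\theta^2\qquad\text{for real $t$ with } |t|\ge\delta. \tag{9}
$$
For large $n$ we may take $\varepsilon=\theta^n$ in (4), which gives
$$
\bigl|e^{n\alpha}(1-F_n(c\sqrt n))-J_n\bigr|\le(2\delta+2/\delta)\,\theta^n. \tag{10}
$$

To expand $J_n$, consider for real $v$ the Taylor series in $t$
$$
G(v,t)=\frac{e^{-v^2q(t)}}{h+it}=\sum_{j\ge0}g_j(v)\,t^j .
$$
Every $g_j$ is an even function of $v$. On the disc $|t|\le2\delta$ we have $|G(v,t)|\le Ke^{-\kappa v^2}$, with $K=1/(h-2\delta)$. Cauchy's inequalities give
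$$
|g_j(v)|\le K(2\delta)^{-j}e^{-\kappa v^2}. \tag{11}
$$
For $|t|\le\delta$, the terms with $j\ge2k$ therefore have sum $O(|t|^{2k}e^{-\kappa v^2})$. Substituting $t=v/\sqrt n$ in $J_n$, we find
$$
2\pi\sqrt n\,J_n=\int_{|v|\le\delta\sqrt n}G\Bigl(v,\frac v{\sqrt n}\Bigr)dv
=\sum_{j=0}^{2k-1}n^{-j/2}\int_{|v|\le\delta\sqrt n}v^jg_j(v)\,dv+O(n^{-k}).
$$
The integrals with $j$ odd vanish. By (11), the others can be extended to the whole line with an exponentially small error. Put
$$
b_j=\frac1{2\pi}\int_{-\infty}^\infty v^{2j}g_{2j}(v)\,dv. \tag{12}
$$
These numbers do not depend on $n$, and they are real because they are the coefficients of an asymptotic expansion of the real sequence $\sqrt n\,J_n$. Since $g_0(v)=h^{-1}e^{-\bar\sigma^2v^2/2}$, we have $b_0=1/(h\bar\sigma\sqrt{2\pi})$. Finally $\alpha>0$, since $\alpha$ vanishes at $m=0$ and $d\alpha/dm=h>0$ for $m>0$. Together with (10), this proves Cramér's Theorem 6.

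**Theorem 2.** *Under Conditions A and B, for every $c\in(0,C_1)$ and every integer $k\ge1$,*
$$
1-F_n(c\sqrt n)=\frac{e^{-\alpha n}}{\sqrt n}\left[b_0+\frac{b_1}n+\cdots+\frac{b_{k-1}}{n^{k-1}}+O\!\left(\frac1{n^k}\right)\right].
$$
*Here $\alpha>0$ is given by (1) with $m=c$, the $b_j$ are given by (12), and $b_0=1/(h\bar\sigma\sqrt{2\pi})>0$.*

The expansion of the lower tail follows by changing $Z_j$ to $-Z_j$, as in Chapter III.

## Chapter VI

The proofs do not require $n$ to be an integer. Let $(S_n)_{n\ge0}$ now be a Lévy process such that $S_1$ has mean $0$ and variance $1$ and satisfies Condition A. Let $\sigma_0^2$ be its Gaussian variance and $\nu$ its Lévy measure. The Lévy–Khintchine formula [15] states that $E\,e^{wS_n}=e^{nL(w)}$ throughout the strip of Chapter II, with
$$
L(w)=\tfrac12\sigma_0^2w^2+\int(e^{wy}-1-wy)\,\nu(dy).
$$
If $\varphi(t)^n$ is read as $\exp\{n[L(h+it)-L(h)-imt]\}$, then (2) holds for real $n\ge1$. Theorem 1 follows with no change in the proof.

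Condition B was used only to obtain (9). For the process,
$$
|\varphi(t)|\le\exp\Bigl(-\int(1-\cos ty)\,e^{hy}\,\nu(dy)\Bigr).
$$
If $\nu$ has a nonzero absolutely continuous part, then $e^{hy}\nu(dy)$ dominates $\beta$ times a probability density, for some $\beta>0$. Writing $\varphi_1$ for the characteristic function of this density, we get $|\varphi|\le e^{-\beta(1-|\varphi_1|)}$. Hence (9) holds again, and so does Theorem 2.

## Notes

[1] H. Cramér, Sur un nouveau théorème-limite de la théorie des probabilités, *Actualités scientifiques et industrielles* 736, Hermann, Paris, 1938. English translation by H. Touchette, arXiv:1802.05988.

[2] F. Esscher, On the probability function in the collective theory of risk, *Skand. Aktuarietidskr.* 15 (1932), p. 175.

[3] W. Feller, Generalization of a probability limit theorem of Cramér, *Trans. Amer. Math. Soc.* 54 (1943), p. 361; V. V. Petrov, A generalization of Cramér's limit theorem, *Uspekhi Mat. Nauk* 9 (1954), no. 4, p. 195. For textbook proofs see Feller, *An Introduction to Probability Theory and Its Applications*, vol. II, §XVI.7, and Petrov, *Sums of Independent Random Variables*, Chap. VIII.

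[4] R. Vershynin, Two friendly proofs of the Berry–Esseen theorem, arXiv:2602.06234.

[5] M. Talagrand, The missing factor in Hoeffding's inequalities, *Ann. Inst. H. Poincaré Probab. Statist.* 31 (1995), p. 689; X. Fan, I. Grama and Q. Liu, Sharp large deviation results for sums of independent random variables, *Sci. China Math.* 58 (2015), arXiv:1206.2592.

[6] R. R. Bahadur and R. Ranga Rao, On deviations of the sample mean, *Ann. Math. Statist.* 31 (1960), p. 1015.

[7] K. Fernando and P. Hebbar, Higher order asymptotics for large deviations – Part I, arXiv:1811.06793.

[8] T. Höglund, A unified formulation of the central limit theorem for small and large deviations from the mean, *Z. Wahrsch. Verw. Gebiete* 49 (1979), p. 105.

[9] R. Cerf and P. Petit, A short proof of Cramér's theorem in $\mathbb R$, *Amer. Math. Monthly* 118 (2011), p. 925.

[10] H.-L. Liu, S.-H. Liu and D. Lu, Refined Cramér-type moderate deviations by Stein's method under dependence, arXiv:2610.29078.

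[11] H. E. Daniels, Saddlepoint approximations in statistics, *Ann. Math. Statist.* 25 (1954), p. 631; R. Lugannani and S. Rice, Saddle point approximation for the distribution of the sum of independent random variables, *Adv. Appl. Probab.* 12 (1980), p. 475.

[12] A. E. Ingham, *The Distribution of Prime Numbers*, Cambridge, 1932, Chaps. II–III.

[13] S. G. Bobkov, On the remainder term in the approximate Fourier inversion formula for distribution functions, *J. Math. Sci.* 281 (2024).

[14] C.-G. Esseen, Fourier analysis of distribution functions, *Acta Math.* 77 (1945), p. 1. See Chap. I, §7, and, for the smoothing inequality, Chap. II.

[15] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge, 1999, Theorem 25.17.
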